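\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gz}{\mathfrak{g}_{\bar 0}}
\newcommand{\go}{\mathfrak{g}_{\bar 1}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\WW}{\mathcal{W}}
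\newcommand{\XX}{\mathcal{X}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\Vg}{\mathcal{V}_{(\mathfrak{g},\mathfrak{g}_{\bar 0})}}
\newcommand{\Vf}{\mathcal{V}_{(\mathfrak{f},\mathfrak{f}_{\bar 0})}}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\tE}{\widetilde{E}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\git}{/\!\!/}
\newcommand{\ray}{\,|\,}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

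\begin{document}

\title{Complexity and Rank Varieties for Classical Lie Superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 17B55, 17B10; Secondary 17B56}
\keywords{Lie superalgebra, complexity, support variety, Duflo--Serganova functor, periplectic Lie superalgebra}

\begin{abstract}
We give geometric formulas for the complexity and the $z$-complexity of every finite-dimensional integrable module over every classical Lie superalgebra. This decides a conjecture stated by Boe and Kujawa. The conjectured formula for $z$-complexity holds for all modules over $\gl(m|n)$ and over the simple basic classical Lie superalgebras. The conjectured formula for complexity holds for the simple $\osp(m|2n)$-modules. Both formulas fail in type $P$.

In type $P$ we prove that the complexity of any module equals the dimension of its associated variety. We then compute the associated variety, complexity, and $z$-complexity of every thin Kac module and every simple module in terms of its highest weight.
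\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $\g=\gz\oplus\go$ be a finite-dimensional complex Lie superalgebra. We assume $\g$ is \emph{classical} (or quasireductive): $\gz$ is the Lie algebra of a connected reductive group $G$, and the action of $\gz$ on $\go$ integrates to $G$. Let $\F$ be the category of finite-dimensional $\g$-supermodules on which the action of $\gz$ integrates to $G$. Minimal projective resolutions in $\F$ are usually infinite. The \emph{complexity} $c_\F(M)$ measures how fast the dimensions of the terms grow, and the \emph{$z$-complexity} $c_z(M)$ measures how fast the number of their indecomposable summands grows.

Boe, Kujawa, and Nakano proved that complexity is finite \cite{BKN3}, and computed both invariants for the Kac modules and simple modules of $\gl(m|n)$ \cite{BKN4}. El Turkey treated $\osp(2|2n)$, $\osp(m|2)$, and the exceptional superalgebras \cite{ET1,ET2}. Boe and Kujawa treated the thick Kac modules of $\fp(n)$ \cite{BK}. In each of these cases the answer satisfies
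\begin{align}
c_z(M)&=\dim \Vf(M),\label{E:conjz}\\
c_\F(M)&=\dim\XX_M+\dim\Vg(M).\label{E:conjc}
\end{align}
Here $\XX_M$ is the associated variety of \cite{DS}, the varieties $\VV$ are the support varieties of \cite{BKN1}, and $\ff$ is a detecting subalgebra. It is conjectured in \cite[Section 1.2]{BK} that both formulas hold for all modules over a stable classical Lie superalgebra; see also the survey \cite{DK}. The same paper asks for these invariants for the thin Kac modules and simple modules of $\fp(n)$. Our goal is to find formulas valid for all $\g$ and all $M$, and to use them to answer both questions.

\subsection{Main Results}
Fix a Borel subgroup $B=TN$ of $G$, with $T$ a maximal torus and $N$ the unipotent radical. For $x\in\go$ put $x^2=\frac12[x,x]$. If $x^2$ is semisimple, let $M_x$ be the homology of $x$ on the kernel of $x^2$ in $M$. Set
\[
\ZZ_M=\{x\in\go \mid x^2\in\ft=\operatorname{Lie}T,\ M_x\neq0\},
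\]
and let $\WW_M$ be the closure of the image of $\ZZ_M$ in $\go\git N=\Spec\C[\go]^N$. For a $T$-variety $Y$, let $p(Y)$ be the number of positive coroots of $G$ which act nontrivially on $Y$. Theorem~\ref{T:main} states that for every classical $\g$ and every nonzero $M$ in $\F$,
\begin{equation}\label{E:main}
c_z(M)=\dim\WW_M,\qquad c_\F(M)=\max_Y\big(\dim Y+p(Y)\big),
\end{equation}
where $Y$ runs over the irreducible components of $\WW_M$.

For $\gl(m|n)$ and the simple basic classical Lie superalgebras, we deduce that \eqref{E:conjz} holds for every module (Corollary~\ref{C:zbasic}). For $\gl(m|n)$ and $\osp(m|2n)$ the right side of \eqref{E:conjc} is always an upper bound, and it is attained by all simple modules (Corollary~\ref{C:osp}).

In type $P$ the correct formula has no second summand. Theorem~\ref{T:typeP} shows that
\begin{equation}\label{E:typeP}
c_\F(M)=\dim\XX_M\qquad\text{for every $\fp(n)$-module $M$ in $\F$.}
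\end{equation}
For the thin Kac modules $\nabla(\la)$ and the simple modules $L(\la)$, Theorem~\ref{T:thin} and Corollary~\ref{C:simple} give
\begin{equation}\label{E:explicit}
\begin{aligned}
c_z(\nabla(\la))&=r(\la), & c_\F(\nabla(\la))&=\binom{n+1}{2}-\binom{n-r(\la)+1}{2},\\
c_z(L(\la))&=m(\la), & c_\F(L(\la))&=\binom{n+1}{2}-\binom{n-m(\la)+1}{2}.
\end{aligned}
\end{equation}
Here $r(\la)=1+\#\{i\mid \la_i\equiv\la_{i+1} \bmod 2\}$, and $m(\la)$ is the largest size of an \emph{admissible} set of caps in the cap diagram of $\la$ (Definition~\ref{D:admissible}). We determine the associated varieties as well. It follows that \eqref{E:conjz} fails for every thin Kac module and \eqref{E:conjc} fails for every atypical simple module. This happens already for $\fp(2)$, which is stable.

\subsection{Overview}
Section~\ref{S:prelim} fixes notation. The upper bounds in \eqref{E:main} are proved in Section~\ref{S:upper}. We do not construct resolutions. Instead we replace the simple modules by generalized Verma modules, which lie in finitely many algebraic families, and bound $\Ext$ uniformly over each family. Section~\ref{S:lower} gives the matching lower bounds, using a variant of the complex that Duflo and Serganova attach to a module over the self-commuting cone \cite{DS}. Section~\ref{S:detecting} rewrites \eqref{E:main} in terms of detecting subalgebras.

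Section~\ref{S:P} treats type $P$. The closest earlier work on simple modules is that of Entova-Aizenbud and Serganova \cite{ES2}, who found the composition factors of $L(\la)_x$ for $x$ of rank one, and the superdimension of $L(\la)$. We use their theorem, and our admissible sets generalize their worthy weights. Our use of translation functors is modelled on \cite{ES2,HW}. For Kac modules and certain elements of maximal rank, $M_x$ was computed by Sherman \cite{Sh}.

\subsection{Additional Questions}
We determine rates of growth only, so the question of whether the resolutions in \cite{BK} are minimal is left open. Formula \eqref{E:main} applies to the queer Lie superalgebras, but we have not evaluated it on their simple modules. That would require knowing their varieties $\ZZ_M$.

\section{Preliminaries}\label{S:prelim}

\subsection{Modules and Cohomology}
Let $W$ be the Weyl group of $G$, let $\Phi^+$ be the roots of $N$, and let $X^+(T)\subset X(T)$ be the dominant weights. Write $L_0(\la)$ for the simple $G$-module of highest weight $\la$, and $\Pi$ for the parity shift. We drop the prefix ``super'', and $\Hom$ and $\Ext$ include odd elements. Throughout, $M$ is a nonzero object of $\F$. The modules $U(\g)\otimes_{U(\gz)}L_0(\la)$ are projective, and projectives and injectives in $\F$ coincide \cite[Proposition 2.2.2]{BKN3}.

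Put $\OO=\C[\go]$. We give Chevalley--Eilenberg complexes their total parity, so that $\OO$ is even and differentials are odd. The groups $\Ext^\bullet_\F(M',M)$ are computed by the relative complex $(\OO\otimes\Hom_\C(M',M))^G$; see \cite{BKN1}. Viewing cochains as polynomial maps on $\go$, the differential is the supercommutator $(\partial s)(x)=[x,s(x)]$.

We use Kostant's theorem \cite{Ko} several times. If $Q=LU\supseteq B$ is a parabolic subgroup and $\fu=\operatorname{Lie}U$, then $H^i(\fu,L_0(\la))$ is the sum of the simple $L$-modules of highest weights $w(\la+\rho)-\rho$, where $w\in W$ has length $i$ and makes this weight dominant for $L$. For $i>0$ none of these weights is dominant for $G$.

\subsection{Rank Varieties}
Suppose $x\in\go$ and $x^2$ is semisimple. The functor $M\mapsto M_x$ is symmetric monoidal, and it takes short exact sequences to periodic long exact sequences; see \cite{GHSS}. If $M_x=0$, there is an odd $s\in\End_\C M$ with $xs+sx=1$. (Where $x^2$ is invertible, take $s=\frac12x^{-1}$.) The associated variety is $\XX_M=\{x\in\ZZ_M\mid x^2=0\}$.

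Consider the finitely many tori $A\subseteq T$ which arise as the identity component of an intersection of kernels of weights of $\g$. Put $\fa=\operatorname{Lie}A$, and let $\fk$ and $K$ be the centralizers of $A$ in $\g$ and $G$. For a weight $\eta$ of $A$ on $M$, define
\[
\ZZ_M(A,\eta)=\{x\in\fk_{\bar1}\mid x^2\in\fa,\ \eta(x^2)=0,\ x\text{ has nonzero homology on }M_\eta\}.
\]
The last condition is a rank condition, so this is a closed $K$-stable cone contained in $\ZZ_M$. Call $x$ \emph{$A$-regular} if the centralizer of $x^2$ in $\g$ equals $\fk$. A \emph{piece} of $\ZZ_M$ is an irreducible component of some $\ZZ_M(A,\eta)$ which contains an $A$-regular point. Pieces are $K$-stable, since $K$ is connected.

\begin{lemma}\label{L:pieces}
The set $\ZZ_M$ is the union of its finitely many pieces. In particular it is a closed cone, and it is stable under the normalizer of $T$.
\end{lemma}

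\begin{proof}
Given $x\in\ZZ_M$, let $A$ be cut out by the weights of $\g$ which vanish on $x^2$. Then $x^2\in\fa$, and $x$ is $A$-regular. Also $x\in\fk$, because $[x^2,x]=0$. The kernel of $x^2$ on $M$ is the sum of the $x$-stable spaces $M_\eta$ with $\eta(x^2)=0$. So $x$ lies in some $\ZZ_M(A,\eta)$.
\end{proof}

The algebra $R=\OO^N=\bigoplus R_{d,\nu}$ is finitely generated, and is graded by degree $d$ and weight $\nu\in X^+(T)$. Let $R_M$ be its image in $\C[\ZZ_M]$. Thus $\WW_M=\Spec R_M$.

\subsection{Rates of Growth}
A sequence $(a_d)$ of nonnegative integers has \emph{rate of growth} $c$ if $c$ is the least nonnegative integer with $a_d=O(d^{c-1})$. For $\nu\in X(T)$ put
\[
\delta(\nu)=\prod_{\alpha\in\Phi^+}\big(1+|\langle\nu,\alpha^\vee\rangle|\big).
\]
This function is $W$-invariant and satisfies $\delta(\nu+\nu')\le\delta(\nu)\delta(\nu')$. By Weyl's formula, $\delta(\la)$ and $\dim L_0(\la)$ are within a constant factor of each other.

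Let $e\in\{0,1\}$, and let $K$ be a Levi subgroup containing $T$. For a finite-dimensional $K$-module $X$, let $\|X\|^K_e$ be the sum of $\delta(\nu)^e$ over the highest weights $\nu$ of its simple constituents, counted with multiplicity. For a graded $T$-module $\mathsf A=\bigoplus\mathsf A_d$, let $\gamma_e(\mathsf A)$ be the rate of growth of $\|\mathsf A_d\|_e^T$.

\begin{lemma}\label{L:growth}
Let $\mathsf A$ be a finitely generated reduced commutative algebra, graded by $\Z_{\ge0}\times X(T)$, whose degree zero part is $\C$. Then $\gamma_e(\mathsf A)$ is the maximum of $\dim Y+e\,p(Y)$ over the irreducible components $Y$ of $\Spec\mathsf A$.
\end{lemma}

\begin{proof}
The algebra $\mathsf A$ surjects onto each $\C[Y]$ and embeds in their product, so we may assume it is a domain. The case $e=0$ is standard. Put $p=p(\Spec\mathsf A)$. The weights of $\mathsf A_d$ have size $O(d)$, so $\delta=O(d^p)$ on them. This gives the upper bound for $e=1$.

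The weights of $\mathsf A$ form a monoid, which is Zariski dense in its span. Hence some nonzero homogeneous $f$ has a weight pairing nontrivially with all $p$ relevant coroots. For a large fixed $j$, we have $\delta\ge d^p$ on the weights of $f^{jd}\mathsf A_d$. This space has the same dimension as $\mathsf A_d$, and its degree is proportional to $d$. The lower bound follows.
\end{proof}

For each simple module $S$ in $\F$, choose $\la_S$ with $L_0(\la_S)\subseteq S$. Then $S$ embeds in the module coinduced from $L_0(\la_S)$, which is injective and is isomorphic to $\ext\go^*\otimes L_0(\la_S)$ over $G$. Therefore the injective hull of $S$ has a bounded number of $G$-constituents, and their highest weights differ from $\la_S$ by elements of a fixed finite set. Also, only a bounded number of simple modules $S$ can share the same $\la_S$.

Let $M\to I^\bullet$ be a minimal injective resolution, and let $c_e(M)$ be the rate of growth of $\|I^d\|^G_e$. Dualizing, the previous paragraph gives
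\begin{equation}\label{E:dual}
c_0(M)=c_z(M^*),\qquad c_1(M)=c_\F(M^*).
\end{equation}
It also gives a constant $C$ such that
\begin{equation}\label{E:Ext}
\|I^d\|_e^G\le C\sum_S\delta(\la_S)^e\dim\Ext^d_\F(S,M).
\end{equation}

\section{Upper Bounds}\label{S:upper}

In this section $Q=LU$ is a parabolic subgroup containing $B$, with Lie algebra $\fq=\fl\oplus\fu$ and opposite nilradical $\fu^-$. Let $X^+(Q)$ be the monoid of dominant weights which are characters of $Q$. Put
\[
R_Q=\bigoplus_{\nu\in X^+(Q)}R_{\bullet,\nu},\qquad Y_Q=\{x\in\go\mid x^2\in\fq\}.
\]

\subsection{Homotopies}

\begin{lemma}\label{L:homotopy}
Suppose $f\in R_Q$ is homogeneous of weight $\nu$ and vanishes on $\ZZ_M$. Then there exist $k\ge1$ and an odd, homogeneous, $Q$-semi-invariant element $s\in\OO\otimes\End_\C M$ of weight $k\nu$ such that $\partial s=f^k$ at every point of $Y_Q$.
\end{lemma}

\begin{proof}
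We may assume $f\ne0$. Enlarging $Q$ only strengthens the claim, so let $Q$ be the stabilizer of the line $\C f$. Then
\[
D=\{(gQ,x)\in G/Q\times\go\mid f(g^{-1}x)\neq0\}
\]
is the nonvanishing locus of a section of an ample line bundle, and so is affine. Let $D'\subseteq D$ be the closed subvariety on which $g^{-1}x\in Y_Q$. Let $\mathcal B$ be the algebra of $G$-equivariant maps $D'\to\End_\C M$, and put $\mathcal B_0=\C[D']^G$. At a point $(gQ,x)$ of $D'$, the element $x^2$ lies in the Lie algebra of the stabilizer. Hence $\partial^2=[x^2,-]$ vanishes on $\mathcal B$.

Take a point $(Q,x)$ on a closed orbit in $D'$. Its stabilizer $Q_x$ is reductive, by Matsushima's theorem. The element $x^2\in\operatorname{Lie}Q_x$ is fixed by $Q_x$, so it is semisimple. Conjugating by $Q$, we may assume $x^2\in\ft$. As $f(x)\ne0$, we have $M_x=0$. Thus $[x,s_0]=1$ for some odd $s_0$, and by averaging we may take $s_0$ to be $Q_x$-invariant. Since $G$ is reductive and the orbit is closed, $s_0$ extends to an odd element $s\in\mathcal B$.

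The element $a=\partial s$ equals $1$ on the orbit, and $\partial a=0$. By Cayley--Hamilton, $\det a=aa'$ with $a'\in\mathcal B_0[a]$. So $\det a=\partial(sa')$. This shows that the ideal $\mathcal B_0\cap\partial\mathcal B$ of $\mathcal B_0$ does not vanish on any closed orbit. It is therefore the unit ideal, and $1=\partial s$ for some odd $s\in\mathcal B$.

Extend $s$ equivariantly to $D$ and restrict it to the fiber over $Q$. Now clear the denominator, which is a power of $f$, and take the appropriate homogeneous component.
\end{proof}

\subsection{Generalized Verma Modules}
Let $E$ be a finite-dimensional $\Z_2$-graded $L$-module and $\chi\in(\fl/[\fl,\fl])^*$. As an $L$-module we identify $U(\gz)\otimes_{U(\fq)}(E\otimes\C_\chi)$ with $U(\fu^-)\otimes E$, by ignoring the twist by $\chi$. An extension of the $\gz$-action to a $\g$-action is determined by an element $\phi$ of the finite-dimensional space $\Hom_L(\go\otimes E,U(\fu^-)\otimes E)$. The action of $\g$ and the relations it must satisfy are polynomial in $(\chi,\phi)$. So the pairs $\pi=(\chi,\phi)$ which define $\g$-modules form an affine variety $\mathcal P(Q,E)$. We write $\tE_\pi$ for the module and $\chi(\pi)$ for $\chi$.

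\begin{lemma}\label{L:Verma}
There is a finite set of pairs $(Q,E)$ with the following property. For each simple module $S$, one of the varieties $\mathcal P(Q,E)$ has a point $\pi$ such that $\chi(\pi)\in X^+(Q)$, the difference $\la_S-\chi(\pi)$ lies in a finite set independent of $S$, and
\[
\Ext^\bullet_\F(S,M)\cong\Ext^\bullet_{(\g,\fl)}(\tE_\pi,M).
\]
\end{lemma}

\begin{proof}
Fix a large constant $C$, to be chosen below depending only on $\g$ and $G$. Let $L$ have as simple roots those simple roots $\alpha$ with $\langle\la_S,\alpha^\vee\rangle<C$. Choose $\chi\in X^+(Q)$ within a bounded distance of $\la_S$, and define $E$ by $E\otimes\C_\chi=S^U$. Only finitely many pairs $(Q,E)$ occur. Let $\widetilde S=U(\gz)\otimes_{U(\fq)}S^U$, with its surjection onto $S$.

For a simple root $\alpha$ not in $L$, let $\varpi_\alpha^\vee$ be the fundamental coweight. There is a constant $C_0$, independent of $S$ and $C$, such that for $F=\go$ and $F=\go^{\otimes2}$ all weights $\xi$ of $F\otimes S^U$ satisfy
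\begin{equation}\label{E:top}
\langle\xi-\la_S,\varpi_\alpha^\vee\rangle\ge-C_0\quad\text{for every simple root $\alpha$ not in $L$.}
\end{equation}
The kernel of $\widetilde S\to S$ is generated over $\mathfrak n^-$ by vectors of weights $\la-(\langle\la,\alpha^\vee\rangle+1)\alpha$, where $\la$ is the highest weight of a constituent of $S$ and $\alpha$ is not in $L$. For $C$ large, no weight of this kernel satisfies \eqref{E:top}. So $\widetilde S\to S$ is an isomorphism on the $\fq$-submodules spanned by the weight spaces satisfying \eqref{E:top}. By the tensor identity and Frobenius reciprocity,
\[
\Hom_{\gz}(F\otimes\widetilde S,\widetilde S)\cong\Hom_{\gz}(F\otimes\widetilde S,S).
\]
Taking $F=\go$, the action of $\go$ on $S$ lifts to $\widetilde S$. Taking $F=\go^{\otimes2}$, the lift satisfies $xy+yx=[x,y]$. Thus $\widetilde S=\tE_\pi$ for some $\pi$.

Filter the complex computing $\Ext_{(\g,\fl)}(\widetilde S,M)$ by the number of odd arguments. The first page is
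\[
\Ext^i_{(\gz,\fl)}(\widetilde S,\OO_d\otimes M)=\Hom_L\big(S^U,H^i(\fu,\OO_d\otimes M)\big).
\]
By Kostant's theorem this vanishes for $i>0$ and equals $\Hom_G(S,\OO_d\otimes M)$ for $i=0$. Hence the natural map from the complex computing $\Ext_\F(S,M)$ is a quasi-isomorphism.
\end{proof}

\subsection{A Uniform Bound}

\begin{prop}\label{P:uniform}
Given $Q$, $E$, and $M$, there is a finite list of pairs $(d_i,\nu_i)\in\Z\times X(T)$ such that
\[
\dim\Ext^d_{(\g,\fl)}(\tE_\pi,M)\le\sum_i\dim(R_M)_{d-d_i,\,\chi(\pi)-\nu_i}
\]
for all $d$ and all $\pi\in\mathcal P(Q,E)$ with $\chi(\pi)\in X^+(Q)$.
\end{prop}

\begin{proof}
By Noetherian induction it suffices to prove this on a nonempty open subset of an arbitrary irreducible closed subvariety of $\mathcal P(Q,E)$. Let $\Lambda$ be the coordinate ring of that subvariety. We are free to invert finitely many nonzero elements of $\Lambda$. By generic freeness, we may therefore assume that any given finite set of finitely generated modules over finitely generated commutative $\Lambda$-algebras are flat over $\Lambda$.

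\smallskip\noindent\textbf{Step 1: A filtration.}
The universal family $\tE=\Lambda\otimes U(\fu^-)\otimes E$ is a $\g$-module over $\Lambda$. After subtracting $\chi$, the action of $\fq$ integrates to a $\Lambda$-linear action of $Q$. Filter $U(\g)$ by giving $\go$ degree $1$ and $\gz$ degree $2$, and put $F_k\tE=F_kU(\g)\cdot(\Lambda\otimes E)$. Each $F_k\tE$ is stable under $Q$ and $\fq$. So $\gr\tE$ is a $Q$-equivariant module for the Lie superalgebra
\[
\bar\g=\go\oplus(\gz/\fq),
\]
in which $\gz/\fq$ is central and the bracket on $\go$ is taken modulo $\fq$. This module is finitely generated over $\Lambda\otimes S(\gz/\fq)$, and we may assume it is flat over $\Lambda$.

Let $\tE^\vee$ be the sum of the $\Lambda$-duals of the weight spaces of $\tE$. Give it the decreasing filtration $F^k\tE^\vee=(F_{k-1}\tE)^\perp$. Then $\gr^k\tE^\vee$ is dual to $\gr_k\tE$.

\smallskip\noindent\textbf{Step 2: An approximate complex.}
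Put
\[
C=\ext\fu^*\otimes\ext(\fu^-)^*\otimes\OO\otimes\tE^\vee\otimes M.
\]
This is a space of cochains on $\g$ which vanish when an argument lies in $\fl$. Let $D$ be the Chevalley--Eilenberg differential, followed by restriction of the arguments to $\fu\oplus\fu^-\oplus\go$. It commutes with $L$, and
\[
D^2=\pm\sum_i\omega^iy_i .
\]
Here $(y_i)$ is a basis of $\fl$, acting on $C$, and $\omega^i\in(\fu^*\otimes(\fu^-)^*)\oplus\OO_2$ is the $y_i$-coordinate of the bracket.

For $\nu\in X^+(Q)$, let $C_\nu$ be the subspace on which $L$ acts by $\nu$. It has finite rank in each cohomological degree, and $\fl$ acts on it by $\nu-\chi$. At a point $\pi$ with $\chi(\pi)=\nu$, it specializes to the complex which computes $\Ext_{(\g,\fl)}(\tE_\pi,M)$.

Extend the filtration of $\tE^\vee$ to $C$ by assigning order $0$ to $\fu^*$ and $M$, order $1$ to $\go^*$, and order $2$ to $(\fu^-)^*$. Then $D$ preserves the filtration, and $D^2$ raises it by at least $2$. The term of $D$ given by the action of $\go$ on $M$ has order $1$. The terms given by the action of $\fu^-$ on $M$, by $[\fu^-,\fu^-]$ and $[\fu^-,\go]$, and by the $\fu$-components of $[\fu,\fu^-]$ and $[\go,\go]$ have order $2$. The remaining terms make $\gr C$ the Chevalley--Eilenberg complex of $\fu\ltimes\bar\g$, with $\bar\g$ acting trivially on $M$. That is,
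\[
\gr C=C^\bullet(\fu,\KK\otimes M),\qquad\text{where }\KK=C^\bullet(\bar\g,\gr\tE^\vee)
\]
is a complex of $Q$-equivariant $\Lambda\otimes\OO$-modules. Put
\[
\HH=\bigoplus_{\nu\in X^+(Q)}H(\gr C_\nu).
\]
Since $D$ is a differential on each $F^kC/F^{k+2}C$, there is a connecting map $D_1\colon\HH\to\HH$, which raises the cohomological degree by one. It need not square to zero.

Let $\mathcal A$ be the span of the $Q$-semi-invariants in $\OO\otimes\End_\C M$ with weights in $X^+(Q)$. This algebra contains $R_Q$ and acts on $\bigoplus C_\nu$. Suppose $s\in\mathcal A$ has polynomial degree $j$. As $\fu$ kills $s$, the supercommutator $[D,s]$ is the sum of $\partial s$, which has order $j+1$, and a term in $(\fu^-)^*\otimes\OO_j\otimes\End_\C M$, which has order $j+2$. Hence $\mathcal A$ acts on $\HH$, and
\begin{equation}\label{E:Leibniz}
[D_1,s]=\partial s\qquad\text{on }\HH.
\end{equation}
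In particular $D_1$ is linear over $\Lambda\otimes R_Q$.

\smallskip\noindent\textbf{Step 3: Finite generation.}
Filtering $\KK$ by polynomial degree gives a spectral sequence with first page $\OO\otimes H^\bullet(\gz/\fq,\gr\tE^\vee)$. The second factor is computed by the graded dual of the Koszul complex of $\gr\tE$. That Koszul complex consists of projective $\Lambda$-modules of finite rank in each degree, and is exact in all but finitely many degrees. So the second factor is finite over $\Lambda$, and $H(\KK)$ is finitely generated over $\Lambda\otimes\OO$. Moreover, for $\theta\in(\gz/\fq)^*$ the function $x\mapsto\theta(x^2)$ is a coboundary for $\bar\g$, and so it kills $H(\KK)$. These functions define $Y_Q$.

There is an $\mathcal A$-linear spectral sequence
\begin{equation}\label{E:HS}
\bigoplus_{\nu\in X^+(Q)}H^i(\fu,H(\KK)\otimes M)_\nu\ \Longrightarrow\ \HH,\qquad 0\le i\le\dim\fu .
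\end{equation}
The module $H(\KK)\otimes M$ defines a $G$-equivariant coherent sheaf $\mathcal E$ on $G/Q\times\Spec(\Lambda\otimes\OO)$. The $\nu$-th summand in \eqref{E:HS} is $H^i(\mathcal E\otimes\mathcal L_\nu)^G$, where $\mathcal L_\nu$ is the line bundle on $G/Q$ with sections $L_0(\nu)^*$. These line bundles are globally generated, and the monoid $X^+(Q)$ is finitely generated. Hence $\bigoplus_\nu H^i(\mathcal E\otimes\mathcal L_\nu)$ is finitely generated over $\Lambda\otimes\OO\otimes\bigoplus_\nu L_0(\nu)^*$. (Apply the finiteness theorem for proper morphisms to the total space of $\bigoplus\mathcal L_\nu^{-1}$, summed over generators $\nu$.) Taking $G$-invariants, we conclude that $\HH$ is finitely generated over $\Lambda\otimes R_Q$.

\smallskip\noindent\textbf{Step 4: Using the homotopies.}
Let $\NN\subseteq\mathcal A$ be the ideal of elements which vanish at every point of $Y_Q$. A power of $\NN$ kills $H(\KK)\otimes M$, so by \eqref{E:HS} a power of $\NN$ kills $\HH$. Since $\partial\NN\subseteq\NN$, equation \eqref{E:Leibniz} shows that $D_1$ preserves each $\NN^k\HH$. Let $D_1'$ be the induced operator on $\HH'=\bigoplus_k\NN^k\HH/\NN^{k+1}\HH$, and put
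\[
\HH''=\ker D_1'/(\ker D_1'\cap\im D_1').
\]
This is a finitely generated $\Lambda\otimes R_Q$-module, graded by cohomological degree and by $\nu$.

Let $J\subseteq R_Q$ be the ideal of functions vanishing on $\ZZ_M$, and let $f\in J$ be homogeneous. By Lemma~\ref{L:homotopy} and \eqref{E:Leibniz}, we have $f^k=D_1's+sD_1'$ on $\HH'$ for some $k$ and $s$. So $f^k$ kills $\HH''$. Therefore a power of $J$ kills $\HH''$, and $\HH''$ has a finite filtration by quotients of copies of $\Lambda\otimes R_Q/J$, shifted by certain degrees $(d_i,\nu_i)$. Note that $R_Q/J\subseteq R_M$.

\smallskip\noindent\textbf{Step 5: Specialization.}
We may assume $\HH'$ and $\operatorname{coker}D_1'$ are flat over $\Lambda$. Then so is $\HH$. Let $\pi$ be a point with $\chi(\pi)=\nu\in X^+(Q)$, and denote specialization by a subscript $\pi$.

Each $\gr^kC_\nu$ is a bounded complex of flat modules with flat cohomology. Hence the spectral sequence of the filtered complex $C_{\nu,\pi}$ has first page $\HH_{\nu,\pi}$, with differential $D_{1,\pi}$. The filtration by powers of $\NN$ also specializes. So the dimension of $\Ext^d_{(\g,\fl)}(\tE_\pi,M)$ is at most the dimension of the degree $d$ cohomology of $(\HH'_{\nu,\pi},D'_{1,\pi})$. By flatness of the cokernel, $\ker D_1'$ surjects onto $\ker D'_{1,\pi}$. Thus this cohomology is a quotient of $\HH''_{\nu,\pi}$, and Step 4 gives the bound.
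\end{proof}

Substituting Lemma~\ref{L:Verma} and Proposition~\ref{P:uniform} into \eqref{E:Ext}, we find a constant $C$ with
\[
\|I^d\|_e^G\le C\sum_{|j|\le C}\|(R_M)_{d+j}\|_e^T\quad\text{for all $d$.}
\]
Therefore
\begin{equation}\label{E:upper}
c_e(M)\le\gamma_e(R_M).
\end{equation}

\section{Complexity}\label{S:lower}

\subsection{Lower Bounds}

\begin{prop}\label{P:lower}
Let $Z\subseteq\ZZ_M(A,\eta)$ be a piece, and let $K$ be the centralizer of $A$ in $G$. Then $c_e(M)\ge\gamma_e(\C[Z]^{N\cap K})$.
\end{prop}

\begin{proof}
Choose a cocharacter of $A$ whose centralizer in $\g$ is $\fk$, and let $\fv\subset\g$ be the sum of its positive weight spaces. Then $\fv_{\bar0}$ is the nilradical of a parabolic subalgebra of $\gz$ with Levi factor $\fk_{\bar0}$. For $X$ in $\F$, the weight space $C^\bullet(\fv,X)_\eta$ is a finite-dimensional complex of $\fk$-modules. Define
\[
\Psi(X)=\C[Z]\otimes C^\bullet(\fv,X)_\eta,
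\]
with differential $d_\fv+x$, where $x$ is the tautological point of $Z$. This squares to zero because $\eta(x^2)=0$. Grading by total degree, we obtain an exact functor to nonnegatively graded $K$-equivariant complexes.

\smallskip\noindent\textbf{Claim 1:} There is a $j_0$ such that $H^j\Psi(I)=0$ for all $j>j_0$ and all injective $I$.

We may take $I=U(\g)\otimes_{U(\gz)}X_0$ for a $G$-module $X_0$. Then $\Psi(I)$ is a weight space of $\ext\fv_{\bar0}^*\otimes\C[Z\times\fv_{\bar1}]\otimes I$. Filter $I$ by the number of odd factors, so that $\gr I=\ext\go\otimes X_0$. The leading term of the differential is the Koszul differential on $\C[Z\times\fv_{\bar1}]\otimes\ext\go$. It is formed from the linear functions on $\go$, which generate the ideal of the origin. Its cohomology is thus finite-dimensional, and it does not depend on $X_0$.

\smallskip\noindent\textbf{Claim 2:} There is a constant $C$ with $\|H^j\Psi(X)\|^K_e\le C\|X\|_e^G$ for all $j\le j_0$ and all $X$.

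Filter by the degree in $\C[Z]$, then by the degree in $\C[\fv_{\bar1}]$, and then by the weight of the cocharacter on $\C[\fv_{\bar1}]$. This shows that the $K$-module $H^j\Psi(X)$ is a subquotient of $\C[Z\times\fv_{\bar1}]_{\le j_0}\otimes H^\bullet(\fv_{\bar0},X)$. By Kostant's theorem, each constituent $L_0(\la)$ of $X$ contributes a bounded number of $K$-constituents, with highest weights at bounded distance from $W\la$. The claim follows.

\smallskip\noindent\textbf{Claim 3:} The $\C[Z]$-module $H^\bullet\Psi(M)$ is not torsion.

Let $x\in Z$ be $A$-regular. Then $x$ acts invertibly on $\fv^*$. Extend $\frac12x^{-1}$ to an odd derivation $s$ of $C^\bullet(\fv,\C)$. It commutes with $A$, and $[x,s]=j$ on $C^j(\fv,\C)$. So $x$ is exact on $C^j(\fv,M)_\eta$ for $j>0$. The fiber of $\Psi(M)$ at $x$ therefore has the same homology as $x$ on $M_\eta$, which is nonzero. The $A$-regular points are dense in $Z$ and $\Psi(M)$ is free of finite rank, so the claim follows.

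\smallskip
By Claims 1 and 2, the spectral sequence $H^j\Psi(I^i)\Rightarrow H^{i+j}\Psi(M)$ gives
\[
\|H^d\Psi(M)\|_e^K\le C\sum_{j\le j_0}\|I^{d-j}\|_e^G.
\]
The torsion submodule of $H^\bullet\Psi(M)$ is graded and $K$-stable. By Claim 3 there is a homogeneous highest weight vector $v$ outside it. The map $f\mapsto fv$ embeds $\C[Z]^{N\cap K}$ into the highest weight vectors of $H^\bullet\Psi(M)$, with a fixed shift of degree and weight. This proves the proposition.
\end{proof}

\subsection{Complexity and Support Varieties}

\begin{theorem}\label{T:main}
Let $\g$ be a classical Lie superalgebra and let $M$ be a nonzero module in $\F$. Then
\[
c_z(M)=\gamma_0(R_M)=\dim\WW_M,\qquad c_\F(M)=\gamma_1(R_M)=\max_Y\big(\dim Y+p(Y)\big),
\]
where $Y$ runs over the irreducible components of $\WW_M$.
\end{theorem}

\begin{proof}
By Lemma~\ref{L:pieces}, restriction embeds $R_M$ in the product of the algebras $\C[Z]^{N\cap K}$ over all pieces $Z$. Proposition~\ref{P:lower} then gives $c_e(M)\ge\gamma_e(R_M)$, and \eqref{E:upper} gives equality. Since $(M^*)_x\cong(M_x)^*$, we have $R_{M^*}=R_M$. Now apply \eqref{E:dual} and Lemma~\ref{L:growth}.
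\end{proof}

\begin{remark}
If $\ZZ_M=\{0\}$, the theorem shows that $M$ has a finite projective resolution, and hence that $M$ is projective. This criterion is conjectured in \cite[Section 10]{GHSS}. See \cite{SV} for the Kac--Moody case, and \cite{PSS} for the Sylow theory which offers another approach to such statements.
\end{remark}

The support variety $\Vg(M)\subseteq\go\git G$ is the zero set of the annihilator of $\Ext^\bullet_\F(M,M)$ in $\Ext^\bullet_\F(\C,\C)=\OO^G$.

\begin{lemma}\label{L:support}
The variety $\Vg(M)$ is the closure of the image of $\ZZ_M$ in $\go\git G$.
\end{lemma}

\begin{proof}
If a homogeneous $f\in\OO^G$ vanishes on $\ZZ_M$, then Lemma~\ref{L:homotopy} with $Q=G$ shows that $f^k\cdot1_M$ is a coboundary. Conversely, suppose $f\cdot1_M=\partial s$ with $s$ equivariant, and let $x^2\in\ft$. Then $s(x)$ commutes with $x^2$. So $f(x)\neq0$ implies $M_x=0$.
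\end{proof}

\section{Detecting Subalgebras}\label{S:detecting}

\subsection{Isotropic Sets}\label{SS:isotropic}
In this section $\g$ is $\gl(m|n)$, a simple basic classical Lie superalgebra, or $\fp(n)$. For an odd root $\beta$ there is an $h_\beta\in\ft$ such that $[y,\g_{-\beta}]=\C h_\beta$ for every nonzero $y\in\g_\beta$. Call a set $\Omega$ of odd roots \emph{isotropic} if $\beta'(h_\beta)=0$ for all $\beta,\beta'\in\Omega$. Put $\g_\Omega=\bigoplus_{\beta\in\Omega}\g_\beta$, and let $\g_\Omega^\circ$ be the set of its elements with all components nonzero. Let $p(\Omega)$ be the number of positive coroots of $G$ which are not orthogonal to $\Omega$.

If $\g\neq\fp(n)$, then $h_\beta$ is dual to $\beta$ under the invariant form. So an isotropic set consists of pairwise orthogonal isotropic roots. The maximal isotropic sets form a single $W$-orbit, as one sees from the lists of roots. For such a set $\Omega$, the \emph{detecting subalgebra} $\ff$ has $\ff_{\bar1}=\g_\Omega$ and $\ff_{\bar0}=[\ff_{\bar1},\ff_{\bar1}]$. Its support variety is identified in \cite{BKN1} with a rank variety, which in our notation reads $\Vf(M)=\ZZ_M\cap\ff_{\bar1}$.

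The odd roots of $\fp(n)$ are $2\ve_i$ and $\pm(\ve_i+\ve_j)$ for $i<j$. We have $h_{2\ve_i}=0$, and $h_{\pm(\ve_i+\ve_j)}$ is the coroot of $\ve_i-\ve_j$. So $\Omega$ is isotropic exactly when any two of its roots are opposite or involve disjoint sets of indices.

In all cases, $\beta\pm\beta'$ is not an even root when $\beta,\beta'$ lie in an isotropic set $\Omega$. (In the basic case, even roots are never isotropic.) In particular $x^2\in\ft$ for all $x\in\g_\Omega$.

\subsection{Restriction to Isotropic Sets}
For a $T$-module $\mathsf A$, let $\mathsf A^+$ be the sum of its dominant weight spaces.

\begin{lemma}\label{L:finite}
If $\Omega$ is isotropic, then $\C[\g_\Omega]^+$ is a finitely generated $R$-module.
\end{lemma}

\begin{proof}
The algebra $\C[\g_\Omega]^+$ is generated by finitely many monomials. By the graded Nakayama lemma, it suffices to show that each monomial $u$ of degree $d>0$ and dominant weight $\nu$ has a power in $R_{>0}\,\C[\g_\Omega]^+$.

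Let $v\in L_0(\nu)$ be a highest weight vector. For $x\in\go$ put $y(x)=x^{\otimes d}\otimes v\in\go^{\otimes d}\otimes L_0(\nu)$. Suppose $x\in\g_\Omega$ and $u(x)\ne0$. The monomial $u$ gives a $T$-invariant linear function which is nonzero at $y(x)$, so $0\notin\overline{Ty(x)}$.

Choose Hermitian forms invariant under a compact form of $G$ compatible with $T$. Let $y'$ have minimal norm in $\overline{Ty(x)}$. Then $y'=y(x')$ for some $x'\in\g_\Omega$. We have $\langle ay',y'\rangle=0$ for $a\in\ft$, by minimality. The same holds when $a$ is an even root vector, since no two elements of $\Omega$ differ by an even root. By the Kempf--Ness theorem \cite{KN}, the orbit $Gy'$ is closed. Hence some $G$-invariant polynomial $F$, homogeneous of degree $k>0$, is nonzero at $y'$ and so at $y(x)$. The function $F\circ y$ lies in $R_{kd,k\nu}$.

Thus $u$ vanishes on the common zeros in $\g_\Omega$ of the spaces $R_{kd,k\nu}$, $k>0$. By the Nullstellensatz, $u^l=\sum f_ig_i$ with $f_i\in R_{k_id,k_i\nu}$ and $k_i>0$. Taking homogeneous components, we may assume $g_i$ has degree $(l-k_i)d\geq0$ and weight $(l-k_i)\nu$. This weight is dominant, as required.
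\end{proof}

\begin{lemma}\label{L:slice}
Each piece $Z$ of $\ZZ_M$ contains a $T$-stable cone $\Sigma$ such that $\Sigma\subseteq\g_\Omega$ for some isotropic $\Omega$, and restriction from $\C[Z]^{N\cap K}$ to $\Sigma$ is injective.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the monoid of weights of $\C[Z]^{N\cap K}$. Choose a nonzero homogeneous $f$ in this algebra whose weight $\nu$ is generic, in the sense that any coroot or element $h_\beta$ killed by $\nu$ is killed by $\Gamma$. Extend $\nu$ to $\fk_{\bar0}$ by zero on root spaces. Let $L'U'\subseteq K$ be the parabolic subgroup stabilizing $\C f$, and put
\[
\Sigma=\{x\in Z\mid f(x)\ne0,\ (af)(x)=\nu(a)f(x)\text{ for all }a\in\fk_{\bar0}\}.
\]
The local structure theorem (\cite{BLV}, \cite[Section 2]{Kn}) says that $\Sigma$ is $L'$-stable, and that $U'\times\Sigma\to Z\setminus\{f=0\}$ is an isomorphism. Hence
\[
\C[\Sigma]^{N\cap L'}=\C[Z]^{N\cap K}[f^{-1}],
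\]
which gives injectivity. All weights of this algebra lie in $\Z\Gamma$, so they are orthogonal to the coroots of $L'$. Therefore all $L'$-constituents of $\C[\Sigma]$ are one-dimensional, and all weights of $\C[\Sigma]$ lie in $\Z\Gamma$. If $\Omega$ is the set of roots occurring in elements of $\Sigma$, then $\Omega\subseteq\Z\Gamma$.

Let $x\in\Sigma$ and $y\in\fk_{\bar1}$. The element $a=[x,y]$ kills $x$, because $[x,[x,y]]=[x^2,y]=0$. So $(af)(x)=0$, and thus $\nu([x,y])=0$. Taking $y\in\g_{-\beta}$ shows that $\nu(h_\beta)=0$ for every $\beta\in\Omega$. By genericity $h_\beta$ is killed by $\Gamma$, and hence by $\Omega$. Thus $\Omega$ is isotropic.
\end{proof}

\begin{theorem}\label{T:detect}
Let $\g$ be $\gl(m|n)$, a simple basic classical Lie superalgebra, or $\fp(n)$. Let $\Omega$ run over the isotropic sets for which $\g_\Omega^\circ$ meets $\ZZ_M$. Then
\[
c_z(M)=\max_\Omega\dim(\ZZ_M\cap\g_\Omega^\circ),\qquad
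c_\F(M)=\max_\Omega\big(\dim(\ZZ_M\cap\g_\Omega^\circ)+p(\Omega)\big).
\]
Moreover, the images of the sets $\ZZ_M\cap\g_\Omega^\circ$ are together dense in $\Vg(M)$.
\end{theorem}

\begin{proof}
Put $\mathsf A_\Omega=\C[\ZZ_M\cap\g_\Omega]$ for every isotropic $\Omega$. A $T$-stable subvariety $Y\subseteq\g_\Omega$ which meets $\g_\Omega^\circ$ has $p(Y)=p(\Omega)$, and $\g_\Omega$ is the union of the sets $\g^\circ_{\Omega'}$ with $\Omega'\subseteq\Omega$. So by Lemma~\ref{L:growth} the two right-hand sides equal $\max_\Omega\gamma_e(\mathsf A_\Omega)$, for $e=0$ and $e=1$.

Lemma~\ref{L:slice} shows that $R_M$ embeds in $\prod_\Omega\mathsf A_\Omega$. This gives $\gamma_e(R_M)\le\max_\Omega\gamma_e(\mathsf A_\Omega)$. Together with Lemma~\ref{L:support}, it also gives the last statement.

Conversely, $\mathsf A_\Omega^+$ is a finite $R_M$-module by Lemma~\ref{L:finite}, so $\gamma_e(\mathsf A_\Omega^+)\le\gamma_e(R_M)$. Every weight space of $\mathsf A_\Omega$ is carried by some $w\in W$ onto a weight space of $\mathsf A^+_{w\Omega}$. Hence $\gamma_e(\mathsf A_\Omega)\le\gamma_e(R_M)$. Now apply Theorem~\ref{T:main}.
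\end{proof}

\subsection{Basic Classical Lie Superalgebras}
Since all maximal isotropic sets are conjugate in the basic case, we obtain the following.

\begin{cor}\label{C:zbasic}
If $\g$ is $\gl(m|n)$ or a simple basic classical Lie superalgebra, then $c_z(M)=\dim\Vf(M)$ for every $M$ in $\F$.
\end{cor}

Now let $\g$ be $\gl(m|n)$ or $\osp(m|2n)$, with $G=GL(m)\times GL(n)$ or $SO(m)\times Sp(2n)$. Put $d_r=r(m+n-r)$ in the first case and $d_r=r(m+2n-2r)$ in the second. By \cite{DS}, each element with $x^2=0$ is conjugate into $\g_{\Omega'}^\circ$ for a linearly independent isotropic set $\Omega'$. The size $r$ of $\Omega'$ is the \emph{rank} of $x$, and the orbit of $x$ has dimension $d_r$.

\begin{cor}\label{C:osp}
For $\g=\gl(m|n)$ or $\osp(m|2n)$ and every $M$ in $\F$, we have
\[
c_\F(M)\le\dim\XX_M+\dim\Vg(M).
\]
If $M$ is simple of atypicality $k$, then equality holds, and $c_\F(M)=d_k+k$ and $c_z(M)=2k$.
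\end{cor}

\begin{proof}
Let $Y$ be a component of $\ZZ_M\cap\g_\Omega^\circ$. Let $\Omega'\subseteq\Omega$ contain one root from each class $\{\pm\beta\}$ which meets $\Omega$, and put $r=\#\Omega'$. Counting coroots gives $r+p(\Omega)=d_r$.

The $T$-orbits in $\g_\Omega^\circ$ have dimension $r$. They are separated by the products $x_\beta x_{-\beta}$ of coordinates, and these products are determined up to finitely many choices by the eigenvalues of $x^2$ on the natural module. So $\dim Y=r+v$, where $v\le r$ is the dimension of the image of $Y$ in $\go\git G$. Using $T$ and scaling, we can send the coordinates outside $\Omega'$ to zero while fixing the others. Hence $\g^\circ_{\Omega'}\subseteq\XX_M$, and
\[
\dim Y+p(\Omega)=d_r+v\le\dim\XX_M+\dim\Vg(M).
\]

Now let $M$ be simple of atypicality $k$. The largest rank of an element of $\XX_M$ is $k$ \cite{DS,Se}. So $v\le r\le k$ above, and $\dim\XX_M=d_k$. Take $x\in\XX_M\cap\g^\circ_{\Omega'}$ of rank $k$. The module $M_x$ is pure: it never has both $S$ and $\Pi S$ as composition factors \cite{HW,GH}. Its supercharacter is therefore nonzero. This supercharacter is the restriction of that of $M$ to a torus which centralizes $\g_{\Omega'\cup-\Omega'}$. It is thus also the supercharacter of $M_{x'}$ for every $x'\in\g_{\Omega'\cup-\Omega'}$. So this whole space lies in $\ZZ_M$, and $v=r=k$ is attained.
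\end{proof}

For $\gl(m|n)$ the statement about simple modules is the result of \cite{BKN4}. For $\osp(2|2n)$ and $\osp(m|2)$ it agrees with \cite{ET1,ET2}. The inequality can be strict. For example, let $\g=\gl(2|2)$ and let $M$ be the direct sum of a Kac module of atypicality two and a simple module of atypicality one. By \cite{BKN4}, the two sides are $4$ and $5$.

\section{The Lie Superalgebras of Type P}\label{S:P}

\subsection{Arbitrary Modules}
We use the conventions of \cite{BK}. Thus $\g=\fp(n)=\g_{-1}\oplus\g_0\oplus\g_1$, where $G=GL(n)$, $\g_1$ is the space of symmetric matrices, and $\g_{-1}$ is the space of skew-symmetric matrices. The root vectors for $\ve_i+\ve_j$ and $-\ve_i-\ve_j$ are $b_{i,j}$ and $c_{i,j}$, and $h_1,\dots,h_n$ is the basis of $\ft$ dual to the $\ve_i$. Let $V_n$ be the natural module.

The \emph{weight diagram} of $\la\in X^+(T)$ has dots at the integers $\la_i+n-i$. The weight $\la$ is \emph{typical} if no two dots are adjacent. The thick Kac module $\Delta(\la)$ is induced from the $\g_0\oplus\g_{-1}$-module $L_0(\la)$, placed in even parity. Its simple quotient is $L(\la)$, with projective cover $P(\la)$. The thin Kac module $\nabla(\la)$ is coinduced from the $\g_0\oplus\g_1$-module $L_0(\la)$. For typical $\la$ we have $\Delta(\la)=P(\la)$ and $\nabla(\la)=L(\la)$ \cite[Lemma 3.4.1]{WINART}.

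Write $x\in\go$ as $b+c$ with $b\in\g_1$ and $c\in\g_{-1}$. Since $\ZZ_M$ is a closed cone stable under the center of $G$,
\begin{equation}\label{E:limit}
b+c\in\ZZ_M\quad\Longrightarrow\quad b,c\in\XX_M.
\end{equation}
The equation $x^2=0$ says that the matrix product of $b$ and $c$ vanishes. Its solutions form the $G$-orbits $O_{r,k}$, with $r+2k\le n$, on which $\rank b=r$ and $\rank c=2k$. A point of $O_{r,k}$ is a flag $\im b\subseteq\ker c$ together with two nondegenerate forms. Counting parameters gives
\[
\dim O_{r,k}=\binom n2-\binom{n-r-2k}2+r.
\]

\begin{theorem}\label{T:typeP}
For every nonzero $\fp(n)$-module $M$ in $\F$,
\[
c_\F(M)=\dim\XX_M,\qquad c_z(M)=\max\{r+k\mid O_{r,k}\subseteq\XX_M\}.
\]
\end{theorem}

\begin{proof}
Let $\Omega$ be isotropic. Say it contains $s$ pairs $\pm(\ve_i+\ve_j)$, a further $s'$ roots $\ve_i+\ve_j$ with $i\neq j$, a further $k$ roots $-\ve_i-\ve_j$, and $t$ roots $2\ve_i$. Put $r=2s+2s'+t$. Then
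\[
\#\Omega=2s+s'+k+t,\qquad p(\Omega)=\binom n2-\binom{n-r-2k}2-(s+s'+k).
\]
Hence $\#\Omega\le r+k$ and $\#\Omega+p(\Omega)\le\dim O_{r,k}$.

Suppose $\g_\Omega^\circ$ meets $\ZZ_M$. Using $T$ and scaling, we can send the $\g_{-1}$-coordinate of each of the $s$ pairs to zero while fixing the other coordinates. So $O_{r,k}\subseteq\XX_M$, and Theorem~\ref{T:detect} gives the upper bounds.

Conversely, suppose $O_{r,k}\subseteq\XX_M$. Choose $\Omega$ with $s=s'=0$ and $t=r$. Then $\g_\Omega^\circ\subseteq O_{r,k}$, and both inequalities above are equalities.
\end{proof}

For thick Kac modules, $\XX_M$ is the closure of some $O_{0,k}$, and these formulas agree with those of \cite{BK}.

\subsection{Thin Kac Modules}
We need the following classical fact: $L_0(\la)$ has a nonzero $SO(n)$-invariant vector exactly when the dots of $\la$ alternate in parity, and the invariants are then one-dimensional. The number $r(\la)=1+\#\{i\mid\la_i\equiv\la_{i+1}\bmod2\}$ is the largest size of a set of dots of $\la$ which alternate in parity.

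\begin{theorem}\label{T:thin}
Let $r=r(\la)$. Then $\ZZ_{\nabla(\la)}=\XX_{\nabla(\la)}=\{b\in\g_1\mid\rank b\le r\}$. Consequently $\Vg(\nabla(\la))=\{0\}$, and
\[
c_z(\nabla(\la))=r,\qquad c_\F(\nabla(\la))=\binom{n+1}2-\binom{n-r+1}2.
\]
\end{theorem}

\begin{proof}
Up to parity, $\nabla(\la)=\ext\g_{-1}\otimes X$ is induced from the $\g_0\oplus\g_1$-module $X=L_0(\la)\otimes\det^{n-1}$. It is free over $\ext\g_{-1}$, so $\ZZ_{\nabla(\la)}\subseteq\g_1$ by \eqref{E:limit}.

Let $b=b_{1,1}+\dots+b_{t,t}$. The bracket $(c,c')\mapsto[[b,c],c']$ makes $\g_{-1}$ into a Lie algebra $\mathfrak s$, and $c\mapsto[b,c]$ is a homomorphism $\mathfrak s\to\gl(n)$. The action of $b$ on $\ext\g_{-1}\otimes X$ is the Chevalley--Eilenberg boundary, so $\nabla(\la)_b=H_\bullet(\mathfrak s,X)$. The kernel $\mathfrak z$ of the homomorphism is central. Its image is $\so(t)\ltimes\fu$, where $\fu$ is the nilradical of the parabolic subalgebra with blocks of sizes $t$ and $n-t$. There are Hochschild--Serre spectral sequences
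\begin{gather*}
H_i(\so(t)\ltimes\fu,X)\otimes\ext^j\mathfrak z\ \Longrightarrow\ H_{i+j}(\mathfrak s,X),\\
H_i(\so(t),\C)\otimes H_j(\fu,X)^{SO(t)}\ \Longrightarrow\ H_{i+j}(\so(t)\ltimes\fu,X).
\end{gather*}
Each second page is a tensor product, so its term of lowest total degree survives. Thus $\nabla(\la)_b\ne0$ if and only if $H_\bullet(\fu,X)^{SO(t)}\ne0$.

By Kostant's theorem, the weight diagrams of the $GL(t)$-constituents of $H_\bullet(\fu,X)$ are, up to translation, the $t$-element sets of dots of $\la$. So the condition is $t\le r$. The remaining statements follow from Lemma~\ref{L:support} and Theorem~\ref{T:typeP}.
\end{proof}

The detecting subalgebra in \cite{BK} has odd part spanned by the $b_{i,h+i}$ and $c_{i,h+i}$ for $1\le i\le h=\lfloor n/2\rfloor$. Hence $\dim\Vf(\nabla(\la))=\lfloor r/2\rfloor<r$, and \eqref{E:conjz} fails for every thin Kac module.

\subsection{Cap Diagrams and Translation Functors}
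Working from left to right, join each dot of $\la$ by a cap to the nearest unused empty position on its left. Draw a vertical ray at every remaining position. This is the \emph{cap diagram} of $\la$. Its caps form a forest under nesting: the roots are the \emph{maximal} caps, and the \emph{children} of a cap are the caps immediately under it. The right endpoints of a cap and of its child have opposite parities. A weight is typical exactly when no two of its caps are nested.

The Temperley--Lieb generator $e_i$ acts on cap diagrams. It joins the arcs ending at $i-1$ and $i$ by a cup, and then places a new cap on these two positions. The result is undefined if this creates a loop or joins two rays. The translation functors $\Theta_i$ are the generalized eigenspaces of the tensor Casimir on $-\otimes V_n$. We use the following results.

\begin{theorem}[{\cite[Sections 4 and 7]{WINART}}; see \cite{Ne} for the formulation using caps]\label{T:translation}
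The following hold up to parity shift. The functor $\Theta_{i+1}$ is left adjoint to $\Theta_i$. We have $\Theta_{i+1}P(\la)\cong P(e_i\la)$ if $e_i\la$ is defined, and $\Theta_{i+1}P(\la)=0$ otherwise.
\end{theorem}

It follows that the composition factors of $\Theta_iL(\kappa)$ are the $L(\nu)$ with $e_i\nu=\kappa$, each occurring once. Here and below, multiplicities ignore parity unless we say otherwise.

\begin{theorem}[{\cite[Theorem 1]{ES2}}]\label{T:ES}
In the Grothendieck group of $\fp(n-1)$-modules, modulo the relations $[\Pi X]=-[X]$, the restriction of $L(\la)$ has class $\sum_\mu(-1)^{z(\la,\mu)}[L(\mu)]$. Here $\mu$ is obtained from $\la$ by removing a maximal cap, and $z(\la,\mu)$ is the number of dots to the right of that cap.
\end{theorem}

The theorem is stated in \cite{ES2} for $L(\la)_x$ with $x$ of rank one. This is equivalent for our purposes, because $M_x$ and $M$ have the same class in this group.

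Say that $x$ has \emph{type $(m,k)$} if $x\in\g_\Omega^\circ$ for an isotropic set $\Omega$ which involves $m$ indices and contains $k$ roots of $\g_{-1}$. For example, $O_{r,k}$ contains elements of type $(r+2k,k)$. After permuting the indices, we may assume $x$ lies in the subalgebra $\fp(m)$ on the first $m$ indices. Then $M_x$ is a module for the subalgebra $\fp(n-m)$ on the other indices, and $(V_n)_x=V_{n-m}$.

The functor $M\mapsto M_x$ commutes with each $\Theta_i$. For $x^2=0$ this is proved in \cite{ES1}, and the reason is the same in general. The tensor Casimir is built from the symmetry, the form on $V_n$, and the action map $\g\otimes M\to M$. The symmetric monoidal functor $M\mapsto M_x$ carries these to the corresponding maps for $\fp(n-m)$.

\subsection{A Branching Rule}
Write $\mu\subseteq\la$ if every cap of $\mu$ is a cap of $\la$. In this case let $\la/\mu$ be the diagram obtained by deleting the caps of $\mu$, together with their positions, and closing the gaps. It is defined up to translation. This ambiguity is harmless, since translating a diagram tensors the simple module with a one-dimensional module.

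\begin{prop}\label{P:branch}
Let $x\in\fp(m)$ have type $(m,k)$, and let $\mu$ be a dominant weight for $\fp(n-m)$. Then
\[
[L(\la)_x:L(\mu)]=\begin{cases}\dim L(\la/\mu)_x&\text{if }\mu\subseteq\la,\\0&\text{otherwise.}\end{cases}
\]
\end{prop}

\begin{proof}
Put $j=n-m$. Choose integers $q_1<\dots<q_j$, at least four apart and far to the left of the caps of $\la$ and $\mu$. Let $\mu_0$ be the typical weight for $\fp(j)$ with dots at these integers.

Let $w$ be the Temperley--Lieb diagram whose input side has the cups $(q_a,q_a+1)$, whose output side has the caps of $\mu$, and whose other strands pass through. Write $w=e_{i_1}\cdots e_{i_l}$ as a product which creates no loops. Then $w\mu_0=\mu$. Put $X=\Theta_{i_l}\cdots\Theta_{i_1}L(\la)$. By Theorem~\ref{T:translation} and the projectivity of $\Delta(\mu_0)$,
\[
\Hom_{\fp(j)}(P(\mu),L(\la)_x)\cong\Hom_{\fp(j)}(\Delta(\mu_0),X_x)\cong\Hom_{\fp(j)}(\Delta(\mu_0),X)_x .
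\]

The composition factors of $X$ are the $L(\nu)$ with $w\nu=\la$, each occurring once. There are none unless $\mu\subseteq\la$. If $\mu\subseteq\la$, the condition says that attaching the cups to $\nu$ gives $\la/\mu$. Each cup lies between two adjacent rays of $\la/\mu$, and must be part of one of these two rays. So $\nu$ consists of a translate of $\la/\mu$ together with, for each $a$, one of the caps $(q_a-1,q_a)$ or $(q_a+1,q_a+2)$. In particular, the $a$-th dot of $\nu$ from the left is at $q_a$ or $q_a+2$.

Let $\tau=h_{m+1}+\dots+h_n$. Its centralizer in $\g$ is $\fp(m)\oplus\gl(j)$, and its negative eigenspaces lie in $\operatorname{Lie}N\oplus\g_{-1}$. Hence the lowest $\tau$-eigenspace of $L(\nu)$ is the simple module
\[
L(\nu_1,\dots,\nu_m)\boxtimes L_0(\nu_{m+1},\dots,\nu_n),
\]
and it is killed by $\fp(j)_{-1}$. The dots of the second factor are the leftmost $j$ dots of $\nu$. If one of them is at some $q_a+2$, then every eigenvalue of $\tau$ on $L(\nu)$ exceeds $\mu_0(\tau)$, so $\Hom_{\fp(j)}(\Delta(\mu_0),L(\nu))=0$. For the single remaining $\nu$, this space is $L(\nu_1,\dots,\nu_m)=L(\la/\mu)$. By exactness, $\Hom_{\fp(j)}(\Delta(\mu_0),X)\cong L(\la/\mu)$ as $\fp(m)$-modules.
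\end{proof}

A \emph{move} on a cap diagram removes a maximal cap $\gamma$ and one of its children $\gamma'$, leaving rays in their places. The \emph{sign} of the move is $(-1)^t$, where $t$ is the number of caps under $\gamma$ which lie to the right of $\gamma'$.

\begin{lemma}\label{L:moves}
Let $x=\sum_{i=1}^k(c_{2i-1,2i}+t_ib_{2i-1,2i})$ with $t_i\in\C$. For each sequence of $k$ moves from $\la$ to some $\mu$, list $L(\mu)$ if the product of the signs is $1$, and $\Pi L(\mu)$ otherwise. The composition factors of $L(\la)_x$, with their parities, are obtained from this list by deleting some pairs $\{S,\Pi S\}$.
\end{lemma}

\begin{proof}
First let $x=c_{1,2}$. A simple $\fp(2)$-module whose caps are nested is one-dimensional. Any other is a thin Kac module, and so has no $x$-homology. By Proposition~\ref{P:branch}, $L(\la)_x$ has exactly one composition factor for each move. The two caps can be removed in only one order, so applying Theorem~\ref{T:ES} twice shows that the parity of this factor is given by the sign of the move.

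In general write $x=b+c$. Grade $M=L(\la)$ by the elements $h_{2i-1}+h_{2i}$, which commute with $\fp(n-2k)$ and with $x^2$. The usual spectral sequences of double complexes lead from the iterated homology $(\cdots(M_{c_{1,2}})\cdots)_{c_{2k-1,2k}}$ to $M_c$. Since $x^2=[b,c]$ acts by zero on $M_c$, one more leads from $M_c$ to $M_x$. All differentials in these spectral sequences are odd, as are the connecting maps in the long exact sequences for a composition series. So each of them only cancels pairs $\{S,\Pi S\}$.
\end{proof}

\subsection{Simple Modules}

\begin{defn}\label{D:admissible}
Let $F$ be a set of caps of $\la$ such that every cap lying over a cap of $F$ belongs to $F$. A cap of $F$ is \emph{odd} if the number of caps of $F$ under it, including itself, is odd. Otherwise it is \emph{even}. We call $F$ \emph{admissible} if:
\begin{enumerate}
\item[(A1)] each cap of $F$ has at most one odd child in $F$;
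\item[(A2)] the right endpoints of the odd maximal caps of $F$, read from left to right, alternate in parity.
\end{enumerate}
Let $o(F)$ be the number of odd maximal caps of $F$. We call $\la$ admissible if the set of all its caps is admissible, and we write $o(\la)$ for the number of odd maximal caps of that set.
\end{defn}

\begin{lemma}\label{L:vanish}
Let $x$ have type $(n,k)$. If $L(\la)_x\neq0$, then $\la$ is admissible and $o(\la)\le n-2k$.
\end{lemma}

\begin{proof}
By \eqref{E:limit} and Lemma~\ref{L:moves}, the diagram $\la$ admits a sequence of $k$ moves. Each move takes two caps from one tree, so every odd tree keeps at least one cap. This gives $o(\la)\le n-2k$.

It remains to show that $L(\la)_x=0$ when $\la$ is not admissible. Since $(V_n)_x=0$, we have $(\Theta_iL(\kappa))_x=0$ for all $i$ and $\kappa$. So, for $\kappa=e_i\la$, it suffices to show that $L(\nu)_x=0$ for every $\nu\ne\la$ with $e_i\nu=\kappa$.

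Write $[A]$ for a cap over a sequence $A$ of trees, and $|$ for a ray. Let $\gamma=[\,]$ be the cap $(i-1,i)$ of $\kappa$. Near $\gamma$, the diagram $\kappa$ has the form $[A\gamma B]$ or $\ray A\gamma B\ray$, where $A$ and $B$ contain no rays. The solutions of $e_i\nu=\kappa$ correspond to the other arcs bounding the region above $\gamma$. They are:
\begin{enumerate}
\item[(i)] $[A][B]$ in the first case, and $[A]\ray B\ray$ and $\ray A\ray[B]$ in the second;
\item[(ii)] for each factorization $B=B_1[C]B_2$, the diagram in which $\gamma B$ is replaced by $[[B_1]C]B_2$, and likewise the mirror images of these for $A$.
\end{enumerate}
If all trees in $A$ and $B$ are even, then every diagram of kind (ii) violates (A1). Indeed $[B_1]$ is then odd, and $C$ contains an odd tree. Note also that if an odd tree $[A]$ satisfies (A1), then all trees in $A$ are even.

\smallskip\noindent\textbf{Case 1: $\la$ violates (A1).}
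We use downward induction on the number of nested pairs of caps. Take an innermost cap with at least two odd children. Let $[A]$ be its leftmost odd child, and let $[B]$ be the next child to the right. Let $\kappa$ be obtained by replacing $[A][B]$ with $[A\gamma B]$.

The other solutions $\nu$ are of kind (ii), and they have more nested pairs than $\la$. If $[B]$ is odd, they violate (A1) by the observations above. If $[B]$ is even, they have a single odd tree in place of $[A][B]$, so the chosen cap still has two odd children. In both cases the induction applies.

\smallskip\noindent\textbf{Case 2: $\la$ violates (A2).}
There are odd maximal trees $\sigma$ and $[B]$, in this order, separated only by even trees and by an even number of rays. We induct on the number of these rays, and then on the number of these even trees. By Case 1 we may assume $\la$ satisfies (A1), so all trees in $B$ are even.

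Suppose a tree $[A]$ lies immediately to the left of $[B]$. Take $\kappa$ as in Case 1. If $[A]=\sigma$, the other solutions violate (A1). Otherwise they have a single odd tree in place of $[A][B]$, and so one less even tree between it and $\sigma$.

Suppose instead that a ray lies immediately to the left of $[B]$. Then $\la$ contains $\ray A\ray[B]$, where both rays lie to the right of $\sigma$ and all trees in $A$ are even. Let $\kappa$ have $\ray A\gamma B\ray$ in its place. The solutions of kind (ii) violate (A1). The remaining solution $[A]\ray B\ray$ has two fewer rays between $\sigma$ and the odd tree $[A]$. This completes the induction.
\end{proof}

\begin{lemma}\label{L:nonvanish}
Let $x$ have type $(n,k)$. If $\la$ is admissible and $o(\la)\le n-2k$, then $L(\la)_x\ne0$.
\end{lemma}

\begin{proof}
Put $r=o(\la)$ and $n=2s+r$, so that $k\le s$. Let $b=\sum_{i>2s}b_{i,i}\in\fp(r)$. All nondegenerate symmetric matrices of a given size are conjugate. Hence $x$ is conjugate to $x'+b$, with $x'$ in the span of the $b_{2i-1,2i}$ and $c_{2i-1,2i}$ for $i\le s$. Since $\ZZ_{L(\la)}$ is closed and $T$-stable, we may assume $x'=\sum_{i\le s}(c_{2i-1,2i}+t_ib_{2i-1,2i})$.

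\smallskip\noindent\textbf{Claim:} $L(\la)_{x'}$ is nonzero. Each of its composition factors is $L(\mu)$, with no parity shift, for a typical $\mu$ whose dots alternate in parity.

Consider a sequence of $s$ moves from $\la$ to $\mu$. Moves preserve (A1), and never decrease the number of odd maximal caps. As $\mu$ has only $r$ caps, this number equals $r$ throughout, and $\mu$ is typical.

Say a move removes $\gamma$ and $\gamma'$. If $\gamma$ is even, then $\gamma'$ must be its unique odd child, since otherwise new odd maximal caps would appear. If $\gamma$ is odd, all its children are even, and the unique odd child of $\gamma'$ becomes an odd maximal cap. Its right endpoint has the same parity as that of $\gamma$. In both cases the siblings of $\gamma'$ are even, so the move has sign $1$. In both cases (A2) is preserved. Moves of these two kinds are available as long as two caps are nested, so such a sequence exists. The claim now follows from Lemma~\ref{L:moves}.

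\smallskip
If $r=0$ we are done. Otherwise we use a version of the Cartan model for equivariant cohomology. Let $\fc=\fp(r)_{-1}$, and let $SO(r)\subseteq GL(r)$ be the identity component of the stabilizer of $b$. For a $\fp(r)$-module $X$, let $\mathcal C(X)$ be the space of $SO(r)$-equivariant polynomial maps $\phi\colon\fc\to X$, with the operator
\[
(d\phi)(c)=(b+c)\phi(c).
\]
The element $(b+c)^2=[b,c]$ lies in $\so(r)$ and kills $c$, so $d^2=0$. Grade $\mathcal C(X)$ by twice the polynomial degree plus the eigenvalue of $\frac12\sum_{i>2s}h_i$ on $X$. Then $d$ has degree one, the grading is bounded below, and each graded piece is finite-dimensional. The functor $\mathcal C$ is exact.

Let $\mu$ be as in the Claim. Then $L(\mu)=\nabla(\mu)=\ext\fc^*\otimes L_0(\mu)$, and the summand $c$ of $d$ is the Koszul differential. Its cohomology is $L_0(\mu)^{SO(r)}$, which is one-dimensional and even. So the same is true of the cohomology of $d$. By the long exact sequences, the cohomology of $\mathcal C(L(\la)_{x'})$ is finite-dimensional, purely even, and nonzero.

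Now let $X$ be the kernel of $x'^2$ on $L(\la)$. Let $\widehat{\mathcal C}$ be the product of the graded pieces of $\mathcal C(X)$, with differential $x'+d$. The operator $x'$ has degree zero. So the complete filtration by degree gives a spectral sequence whose second page is the cohomology of $\mathcal C(L(\la)_{x'})$. That page is purely even and the differentials are odd, so the spectral sequence degenerates. By complete convergence \cite[Theorem 5.5.10]{We}, the complex $\widehat{\mathcal C}$ is not exact.

On the other hand, $\widehat{\mathcal C}$ is also complete for the filtration by polynomial degree. The associated graded differential for this filtration is $x'+b$. If $L(\la)_{x'+b}$ were zero, then every graded piece would be exact, and hence so would $\widehat{\mathcal C}$. Therefore $L(\la)_{x'+b}\neq0$.
\end{proof}

\begin{theorem}\label{T:simple}
Let $x\in\fp(n)$ have type $(m,k)$. Then $L(\la)_x\neq0$ if and only if $\la$ has an admissible set $F$ with $\#F=m$ and $o(F)\le m-2k$. In particular, $\XX_{L(\la)}$ is the union of the orbits $O_{r,k}$ for which $\la$ has an admissible set $F$ with $\#F=r+2k$ and $o(F)\le r$.
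\end{theorem}

\begin{proof}
The diagrams $\mu\subseteq\la$ are exactly the complements of the sets $F$ considered in Definition~\ref{D:admissible}. Passing to $\la/\mu$ changes the distances between the remaining positions by even numbers. So $F$ is admissible if and only if $\la/\mu$ is, and $o(F)=o(\la/\mu)$. Now combine Proposition~\ref{P:branch} with Lemmas~\ref{L:vanish} and~\ref{L:nonvanish} for $\fp(m)$.
\end{proof}

\begin{cor}\label{C:simple}
Let $m(\la)$ and $s(\la)$ be the maxima of $\#F$ and of $\frac12(\#F-o(F))$ over the admissible sets $F$ of $\la$. Then
\[
c_z(L(\la))=m(\la),\qquad c_\F(L(\la))=\binom{n+1}2-\binom{n-m(\la)+1}2,\qquad\dim\Vg(L(\la))=s(\la).
\]
Formula \eqref{E:conjc} holds for $L(\la)$ if and only if $\la$ is typical.
\end{cor}

\begin{proof}
Among the orbits in $\XX_{L(\la)}$, both $r+k$ and $\dim O_{r,k}$ are largest for $O_{m(\la),0}$. So the first two formulas follow from Theorem~\ref{T:typeP}.

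The image of $\g_\Omega^\circ$ in $\go\git G$ has dimension equal to the number of pairs $\pm(\ve_i+\ve_j)$ in $\Omega$. Indeed, the corresponding products of coordinates generate the $T$-invariant functions on $\g_\Omega$, and up to a constant and signs they are the nonzero eigenvalues of $x^2$ on $V_n$. The third formula now follows from Theorems~\ref{T:detect} and~\ref{T:simple}.

By Theorem~\ref{T:typeP}, formula \eqref{E:conjc} holds exactly when $s(\la)=0$. If $\la$ is typical, then $o(F)=\#F$ for all $F$, so $s(\la)=0$. If not, a maximal cap together with one of its children forms an admissible set with $o(F)=0$, so $s(\la)>0$.
\end{proof}

\begin{example}
The trivial module has $n$ nested caps, so $m(\la)=n$ and $s(\la)=\lfloor n/2\rfloor$. Its complexity is $\binom{n+1}2$, whereas \eqref{E:conjc} predicts $\binom{n+1}2+\lfloor n/2\rfloor$. For $\fp(2)$ these numbers are $3$ and $4$.

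For $n=4$ and the diagram $[[\,][\,]]\ray[\,]$, the set of all caps violates (A1). Omitting one of the two inner caps gives an admissible set. So $c_z(L(\la))=3$ and $c_\F(L(\la))=9$.
\end{example}

\end{document}
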